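\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}
\title{Convergence of K\"ahler to real polarizations\\ on flag manifolds, including the singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit deformation of the complex structure of a unitary or orthogonal flag manifold under which every Gelfand-Cetlin basis vector converges to a delta-function section on its Bohr-Sommerfeld fiber. This includes the fibers over the boundary of the Gelfand-Cetlin polytope, a case left open by Hamilton and Konno. The deformation is built from the moment maps of a chain of subgroups, and convergence also holds along geodesic rays of K\"ahler metrics. We prove a weaker boundary statement for general toric degenerations.
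\end{abstract}

\section{Introduction}

Geometric quantization starts from a compact symplectic manifold $(M,\omega)$ and a Hermitian line bundle $L$ with a connection $\nabla$ of curvature $-i\omega$. To obtain a space of states one needs a polarization. A compatible complex structure $J$ gives the K\"ahler polarization $P_J=T^{0,1}M$, whose states are the holomorphic sections of $L$. An integrable system gives a real polarization, usually singular. It has one state for each Bohr-Sommerfeld fiber, that is, for each fiber on which $L$ has a non-zero covariantly constant section. The two quantizations are expected to agree.

For the Gelfand-Cetlin system on a flag manifold, Guillemin and Sternberg \cite{GS1} compared the two by counting lattice points. On toric manifolds, Baier, Florentino, Mour\~ao and Nunes \cite{BFMN} found a direct link: the complex structure can be deformed so that each monomial section tends to a delta-function section on a Bohr-Sommerfeld fiber. Hamilton and Konno \cite{HK} carried this over to the full flag manifold of $U(n)$ by means of a toric degeneration. Hamilton, Harada and Kaveh \cite{HHK} then treated a large class of toric degenerations.

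In \cite{HK} and \cite{HHK} convergence is proved only for lattice points in the interior of the moment polytope. Both papers leave the boundary open; see \cite[Remark 2.2]{HK} and the remarks after the main theorem of \cite{HHK}. The restriction is a serious one. If two consecutive entries of the highest weight differ by one, the Gelfand-Cetlin polytope has no interior lattice point at all. The boundary also carries the fibers which are not tori, such as Lagrangian spheres \cite{BMZ,CKO,CK}.

In this paper we prove convergence at every lattice point, for all full and partial flag manifolds of the unitary and orthogonal groups; see Theorem \ref{main}. The basis is the Gelfand-Cetlin basis, and the limit measure is the natural one on the fiber. The polarizations themselves converge at each point of each Lagrangian fiber, singular or not. In Theorem \ref{general} we obtain convergence at boundary points in the setting of \cite{HHK}, with a weaker description of the limit.

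The proof of Theorem \ref{main} uses no toric degeneration. If $\mu_1,\dots,\mu_r$ are the moment maps of the Gelfand-Cetlin chain of subgroups, viewed as Hermitian matrices, we pull back the complex structure by
$$x\longmapsto e^{s_1\mu_1(x)}\cdots e^{s_r\mu_r(x)}x .$$
This is a Hamiltonian flow in imaginary time in the sense of Mour\~ao and Nunes \cite{MN}. Flows of this kind were used for torus actions by Leung and Wang \cite{LW1,LW2} (see also \cite{WY}), and for the cotangent bundle of a compact group by Baier, Hilgert, Kaya, Mour\~ao and Nunes \cite{BHKMN}. What we need here is that the flow of a whole non-abelian chain exists for all time, and that it is smooth across the singular fibers. It turns a Gelfand-Cetlin vector into a Gaussian times a product of overlaps of highest weight vectors. This product never vanishes on the corresponding fiber.

Section 2 contains the statements. In Section 3 we describe the Gelfand-Cetlin fibers. The complex structures are constructed in Section 4, and their holomorphic sections are computed in Section 5. Section 6 determines the limit measures. The two theorems are proved in Section 7.

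\section{Main results}

Let $K_1\subset\dots\subset K_{r+1}=K$ be either the chain $K_l=U(l)$ or the chain $K_l=Spin(l+1)$, embedded through upper left corners. Write $\kk_l$ for the Lie algebra, $\pp_l=i\kk_l$ and $\gl_l=\kk_l\oplus\pp_l$. Set $(\xi,\eta)=\operatorname{tr}\xi\eta$ in the unitary case and $(\xi,\eta)=\frac12\operatorname{tr}\xi\eta$ in the orthogonal case. This form is positive definite on $\pp_l$, and we use it to regard weights as elements of $\pp_l$. Weights are written in the standard orthonormal basis $\epsilon_1,\epsilon_2,\dots$ of the Cartan subspace.

Let $V$ be the irreducible unitary representation of $K$ with highest weight $\lambda=(\lambda_1,\lambda_2,\dots)$. Its inner product $\langle\,,\rangle$ is linear in the first variable. Let $M\subset\mathbb P(V)$ be the orbit of the highest weight line, $J$ its complex structure and $d=\dim_{\mathbb C}M$. Let $L$ be the hyperplane bundle and $S\subset V$ the set of unit vectors over $M$. A section of $L$ is a function on $S$ with $\sigma(e^{it}v)=e^{it}\sigma(v)$. We identify $T_{[v]}M$ with the space of horizontal vectors, that is, the tangent vectors $w$ of $S$ at $v$ with $\langle w,v\rangle=0$. Then $\nabla_w\sigma=d\sigma(w)$. The metric is $g=2\operatorname{Re}\langle\,,\rangle$, the K\"ahler form is $\omega=g(J\cdot,\cdot)$, and $\vol$ denotes the Liouville measure. Up to normalization, \cite{HK} is the case where $K$ is unitary and $\lambda$ is regular.

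The moment map $\mu_l\colon M\to\pp_l$ of $K_l$ is given by
$$(\mu_l(x),\zeta)=\langle\zeta v,v\rangle\qquad(x=[v],\ v\in S,\ \zeta\in\gl_l).$$
Thus $\mu_{r+1}$ identifies $M$ with the adjoint orbit $\mathcal O_\lambda$, and $\mu_l$ is the orthogonal projection of $\mu_{l+1}$. Let $\Lambda_l(x)$ be the dominant element conjugate to $\mu_l(x)$ under $K_l$. The Gelfand-Cetlin system is $\mu_{GC}=(\Lambda_1,\dots,\Lambda_r)$. Its image $\Delta$ is the polytope of all $c=(c_1,\dots,c_r)$ such that, with $c_{r+1}=\lambda$, each pair $a=c_{l+1}$, $b=c_l$ interlaces:
\begin{align*}
&a_1\ge b_1\ge a_2\ge\dots\ge b_l\ge a_{l+1}&&\text{for }\mathfrak u(l)\subset\mathfrak u(l+1),\\
&a_1\ge b_1\ge a_2\ge\dots\ge a_k\ge|b_k|&&\text{for }\mathfrak{so}(2k)\subset\mathfrak{so}(2k+1),\\
&a_1\ge b_1\ge a_2\ge\dots\ge b_{k-1}\ge|a_k|&&\text{for }\mathfrak{so}(2k-1)\subset\mathfrak{so}(2k).
\end{align*}
Set $F_c=\mu_{GC}^{-1}(c)$. Let $\Delta_{\mathbb Z}$ be the set of points of $\Delta$ with all entries in $\lambda_1+\mathbb Z$. We use two classical facts.

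\medskip\noindent
(A) The polytope $\Delta$ has dimension $d$, the fibers over its relative interior are Lagrangian tori, and $(\mu_{GC})_*\vol$ is a constant multiple of Lebesgue measure on $\Delta$ \cite{GS1,GS2,De}.

\smallskip\noindent
(B) For each $m\in\Delta_{\mathbb Z}$ there is a unique chain $W_1\subset\dots\subset W_{r+1}=V$ in which $W_l$ is an irreducible $K_l$-module of highest weight $m_l$. The space $W_1$ is a line. Unit vectors $u_m\in W_1$, one for each $m$, form a basis of $V$, the Gelfand-Cetlin basis \cite{Mo}.

\medskip
Every $F_c$ is a connected manifold, obtained as a tower of bundles with homogeneous fibers. It therefore has a natural smooth positive probability measure $\theta_c$; see Section 3.

For $\s=(s_1,\dots,s_r)\in[0,\infty)^r$ and $x=[v]$ with $v\in S$, define
\begin{equation}\label{def}
\Psi_\s(v)=e^{-\frac12\sum_ls_l|\mu_l(x)|^2}\,e^{s_1\mu_1(x)}\cdots e^{s_r\mu_r(x)}v,\qquad \psi_\s(x)=[\Psi_\s(v)].
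\end{equation}
The complexification of $K$ preserves $M$, so $\psi_\s$ maps $M$ to itself. For $m\in\Delta_{\mathbb Z}$ define a section of $L$ by $\sigma^m_\s(v)=\langle\Psi_\s(v),u_m\rangle$.

\begin{theorem}\label{main}
Each $\psi_\s$ is a diffeomorphism, and the complex structures $J_\s=\psi_\s^*J$ have the following properties.

\noindent$(1)$ $J_\s$ is real analytic in $\s$, $J_0=J$, and $(M,\omega,J_\s)$ is K\"ahler. For $\bb\in(0,\infty)^r$, the path $s\mapsto J_{s\bb}$ is a geodesic ray for the Mabuchi metric.

\noindent$(2)$ $F_c$ is a Bohr-Sommerfeld fiber if and only if $c\in\Delta_{\mathbb Z}$. The sections $\sigma^m_\s$, $m\in\Delta_{\mathbb Z}$, form a basis of the $J_\s$-holomorphic sections of $L$.

\noindent$(3)$ If $c\in\Delta$ and $w\in T_xF_c$, the distance from $w$ to $P_{J_\s}$ is $O((\min_ls_l)^{-1/2})$. In particular, if $F_c$ is Lagrangian, then $P_{J_\s}$ converges to $T_xF_c\otimes\mathbb C$ at each $x\in F_c$ as $\min_l s_l\to\infty$.

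\noindent$(4)$ For every $m\in\Delta_{\mathbb Z}$ there is a covariantly constant unit section $\delta_m$ of $L|_{F_m}$ with the following property. If $s_1\to\infty$ and $s_{l+1}/s_l\to\infty$ for all $l<r$, then for every continuous section $\phi$ of $L^*$,
\begin{equation}\label{limit}
\int_M\Big\langle\phi,\frac{\sigma^m_\s}{\|\sigma^m_\s\|_{L^1}}\Big\rangle\,d\vol\longrightarrow\int_{F_m}\langle\phi,\delta_m\rangle\,d\theta_m .
\end{equation}

\noindent$(5)$ Along a geodesic ray $\s=s\bb$, $s\to\infty$, the convergence \eqref{limit} holds with $\theta_m$ replaced by a probability measure $\theta_m^\bb$. It satisfies $C^{-1}\theta_m\le\theta_m^\bb\le C\theta_m$ for a constant $C=C(\bb)$.
\end{theorem}

The path $\s=(s,s^2,\dots,s^r)$ gives a one-parameter family as in \cite[Theorem 2.1]{HK}, now with convergence at all lattice points. The separation of scales in (4) cannot be dropped; see Remark \ref{sphere}.

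Next we turn to the setting of \cite{HHK}. Let $\mathcal X\subset\mathbb P^N\times\mathbb C$ be a flat family of reduced irreducible $d$-dimensional subvarieties $X_t\subset\mathbb P^N$, smooth for $t\ne0$. Suppose that $X_0$ is the closure of the orbit of $[1:\dots:1]$ under a diagonal action of $(\mathbb C^\times)^d$, and that the differences of the weights of this action generate $\mathbb Z^d$. Let $W\subset\mathbb Z^d$ be the set of these weights. Put $X=X_1$ and $L=\mathcal O(1)$, with the Fubini-Study data, and suppose that $\dim H^0(X,L)=|W|$.

The gradient-Hamiltonian flow gives symplectomorphisms $\Phi_t\colon X\to X_t$ for $0<t\le1$, with lifts $\tilde\Phi_t$ preserving the metric and the connection of $L$ \cite[Section 4]{HK}. As $t\to0$ they converge uniformly to continuous maps $\Phi\colon X\to X_0$ and $\tilde\Phi$; see Subsection \ref{pf2}. Let $\mu_0\colon\mathbb P^N\to\mathbb R^d$ be the moment map of the torus. Then $\mu=\mu_0\circ\Phi$ is the integrable system of Harada and Kaveh \cite{HaKa}. Each $O_m=X_0\cap\mu_0^{-1}(m)$, $m\in W$, is an orbit of the compact torus.

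\begin{theorem}\label{general}
There is a continuous family $\{J_s\}_{s\ge0}$ of $\omega$-compatible complex structures on $X$, starting at the given one, and for large $s$ a basis $\{\sigma^m_s\}_{m\in W}$ of the $J_s$-holomorphic sections of $L$, such that for every $m\in W$ and every continuous section $\phi$ of $L^*$,
$$\lim_{s\to\infty}\int_X\Big\langle\phi,\frac{\sigma^m_s}{\|\sigma^m_s\|_{L^1}}\Big\rangle\,d\vol=\int_{\mu^{-1}(m)}\langle\phi,\delta_m\rangle\,d\vartheta_m .$$
Here $\delta_m$ is the pull-back by $\tilde\Phi$ of a covariantly constant unit section of $L|_{O_m}$, and $\vartheta_m$ is a probability measure on $\mu^{-1}(m)$ which $\Phi$ maps to the Haar measure of $O_m$.
\end{theorem}

\begin{remark}\rm
Theorem \ref{general} applies to the examples in \cite{HHK}, which include flag manifolds of every Lie type with suitably large weights. It is weaker than Theorem \ref{main}. For a boundary point $m$ we do not know that $\mu^{-1}(m)$ is a manifold, and we do not prove that $\delta_m$ is parallel along every curve in it. The measure $\vartheta_m$ may depend on choices.
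\end{remark}

\section{Gelfand-Cetlin fibers}

The description of the fibers below is known \cite{BMZ,CKO,CK}. We include proofs in the form we need. For $\zeta\in\pp_l$, let $K_l(\zeta)$ be its stabilizer in $K_l$; this group is connected. Let $p_l\colon\pp_{l+1}\to\pp_l$ be the projection.

\begin{lemma}\label{trans}
If $\zeta,\zeta'\in\pp_{l+1}$ are conjugate under $K_{l+1}$ and $p_l\zeta=p_l\zeta'=A$, then they are conjugate under $K_l(A)$.
\end{lemma}
\begin{proof}
Write $\zeta=\left(\begin{smallmatrix}A&z\\ z^*&a\end{smallmatrix}\right)$, and let $z_\alpha$ be the component of $z$ in the $\alpha$-eigenspace $N_\alpha$ of $A$. Then
$$\frac{\det(t-\zeta)}{\det(t-A)}=t-a-\sum_\alpha\frac{|z_\alpha|^2}{t-\alpha}.$$
So $A$ and the conjugacy class of $\zeta$ determine $a$ and all $|z_\alpha|$. In the unitary case $K_l(A)=\prod U(N_\alpha)$, and we are done.

In the orthogonal case $z$ is imaginary, so $z_{-\alpha}=-\bar z_\alpha$. The stabilizer acts through the product of the $U(N_\alpha)$, $\alpha>0$, and the special orthogonal group of the real kernel of $A$. This suffices unless $\dim N_0=1$. In that case the Pfaffian of $i\zeta$ is $z_0$ times a non-zero factor depending only on $A$, so $z_0$ is determined too.
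\end{proof}

Suppose that $k\in K_l(\mu_l(x))$. Then $\mu_j(kx)=\mu_j(x)$ for $j\le l$ and $\mu_j(kx)=\Ad(k)\mu_j(x)$ for $j\ge l$. In particular $kx$ lies in the same fiber as $x$. We write $\xi_M$ for the vector field of $\xi\in\gl_l$.

\begin{proposition}\label{fiber}
For $c\in\Delta$, the fiber $F_c$ is a compact connected submanifold. Its tangent space at $x$ is spanned by the vectors $\xi_M(x)$ with $\xi\in\kk_l$, $[\xi,\mu_l(x)]=0$ and $1\le l\le r$. If $F_c$ is a Bohr-Sommerfeld fiber, then $c\in\Delta_{\mathbb Z}$.
\end{proposition}
\begin{proof}
By Lemma \ref{trans}, the set $Y_l=\mathcal O_{c_{l+1}}\cap p_l^{-1}(\mathcal O_{c_l})$ is a single $K_l$-orbit. Hence $p_l\colon Y_l\to\mathcal O_{c_l}$ is a smooth bundle, and its fiber over $\zeta$ is an orbit of $K_l(\zeta)$. Let $F^1=\{c_1\}$, and let $F^{l+1}$ be the preimage of $F^l$ in $Y_l$. Then $F_c=F^{r+1}$, and the first two claims follow by induction.

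For $\xi$ as in the statement, the horizontal lift of the curve $e^{t\xi}x$ is
\begin{equation}\label{lift}
t\longmapsto e^{-t(\mu_l(x),\xi)}e^{t\xi}v .
\end{equation}
Write $\mu_l(x)=\Ad(k)c_l$ and take $\xi=i\Ad(k)\epsilon_j$. Then $e^{2\pi\xi}$ acts on $V$ as the scalar $e^{2\pi i\lambda_1}$. We obtain a loop in $F_c$ with holonomy $e^{2\pi i(\lambda_1-(c_l,\epsilon_j))}$, which proves the last claim.
\end{proof}

For a bounded Borel function $f$ on $M$, set
\begin{equation}\label{avg}
E_lf(x)=\int_{K_l(\mu_l(x))}f(kx)\,dk ,
\end{equation}
where Haar measures have total mass one. On $F_c$, the operator $E_l$ takes functions of $\mu_{l+1}$ to functions of $\mu_l$, by averaging over the fibers of $F^{l+1}\to F^l$. So $E_1\cdots E_rf$ is constant on $F_c$. We define $\theta_c$ by declaring this constant to be $\theta_c(f)=\int f\,d\theta_c$. It is the product of the invariant probability measures of the fibers in the tower, and so it has a smooth positive density.

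On each $K_l$-orbit, $E_l$ is the orthogonal projection onto the functions of $\mu_l$. Since $\vol$ is $K_l$-invariant, $E_l$ is symmetric in $L^2(M,\vol)$ and preserves integrals. Therefore
\begin{equation}\label{disint}
\int_Mf\,d\vol=\int_M\theta_{\mu_{GC}(x)}(f)\,d\vol(x).
\end{equation}

\section{Deformation of the K\"ahler structure}

In this section we show that $J_\s$ is K\"ahler, by adding the factors in \eqref{def} one at a time. We also estimate the metric $g_\s=\omega(\cdot,J_\s\cdot)$ along the fibers.

\subsection{A single step}

Fix $l$, a point $x\in M$, a number $s>0$, and an $\omega$-compatible complex structure $J'$ on $T_xM$ with metric $g'$. Write $\mu=\mu_l(x)$. Let $\zeta\mapsto\zeta^\#$ be the map $\gl_l\to T_xM$ which is complex linear for $J'$ and equals $\xi\mapsto\xi_M(x)$ on $\kk_l$. For $\xi\in\kk_l$, $\eta\in\pp_l$ and $y\in T_xM$, the moment map identities read
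\begin{equation}\label{mm}
\omega(\xi^\#,y)=(i\xi,d\mu_l(y)),\quad g'(\eta^\#,y)=(\eta,d\mu_l(y)),\quad d\mu_l(\xi^\#)=[\xi,\mu].
\end{equation}
Define an operator $B$ on $\gl_l$ and a real linear operator $D$ on $T_xM$ by
$$B=\frac{1-e^{-s\ad\mu}}{\ad\mu},\qquad Dy=y+(B\,d\mu_l(y))^\# .$$
The operator $B$ arises from the formula $e^{-s\mu_l}\,d(e^{s\mu_l})=B\,d\mu_l$.

\begin{lemma}\label{step}
The operator $D$ is invertible. Moreover $J''=D^{-1}J'D$ satisfies:

\noindent$(1)$ if $d\mu_l(w)=0$, then $\omega(w,J''w)\le g'(w,w)$;

\noindent$(2)$ if $w=\xi^\#$ with $\xi\in\kk_l$ and $[\xi,\mu]=0$, then $\omega(w,J''w)\le|i\xi|^2/s$.
\end{lemma}
\begin{proof}
Write $B=B_++B_-$, where
$$\Gamma=\cosh(s\ad\mu),\qquad B_+=\frac{\sinh(s\ad\mu)}{\ad\mu},\qquad B_-=\frac{1-\Gamma}{\ad\mu}.$$
The operator $(\ad\mu)^2$ is symmetric and non-negative on $\pp_l$. So $B_+\ge s$ and $\Gamma\ge1$ are commuting symmetric operators on $\pp_l$, while $B_-$ maps $\pp_l$ to $\kk_l$.

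Given $y$, put $\eta=d\mu_l(y)$ and $y'=y+(B_-\eta)^\#$. By \eqref{mm} we have $d\mu_l(y')=\Gamma\eta$. Since $Dy=y'+(B_+\eta)^\#$, we get
\begin{equation}\label{key}
g'(Dy,y')=g'(y',y')+(B_+\eta,\Gamma\eta)\ge g'(y',y')+s|\eta|^2 .
\end{equation}
If $Dy=0$, then $y'=0$ and $\eta=0$, so $y=0$.

Now suppose that $d\mu_l(w)=0$ and take $y=J''w$. Then $Dw=w$, hence $Dy=J'w$. By \eqref{mm},
$$\omega(w,y)=\omega(w,y')=g'(J'w,y')=g'(Dy,y').$$
Call this number $n$. By \eqref{key} and the Cauchy-Schwarz inequality, $|y'|^2\le n\le|w||y'|$ in the metric $g'$. This gives (1). In case (2) we have $J'w=(i\xi)^\#$, so $n=(i\xi,\Gamma\eta)=(i\xi,\eta)$. Hence $s|\eta|^2\le n\le|i\xi||\eta|$, which gives (2).
\end{proof}

\subsection{The family of K\"ahler structures}

Write $A_l=e^{s_l\mu_l}$, $A=A_1\cdots A_r$ and $h=\frac12\sum s_l|\mu_l|^2$, so that $\Psi_\s(v)=e^{-h}Av$.

\begin{lemma}\label{horiz}
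If $w$ is horizontal at $v$, then $d\Psi_\s(w)=e^{-h}Aw'$ with $w'$ horizontal at $v$.
\end{lemma}
\begin{proof}
The vector $w'=w+(A^{-1}dA(w))v-dh(w)v$ is tangent to the cone over $M$. We must show that $\langle w',v\rangle=0$. We have
$$A^{-1}dA=\sum_l\Ad(A_r^{-1})\cdots\Ad(A_{l+1}^{-1})(A_l^{-1}dA_l).$$
For $\zeta\in\gl_j$, the number $\langle\zeta v,v\rangle=(\mu_j,\zeta)$ does not change when $\zeta$ is replaced by $\Ad(A_j^{-1})\zeta$, because $A_j$ commutes with $\mu_j$. Removing the conjugations in the order $j=r,r-1,\dots,l+1$, we find
$$\langle(A^{-1}dA)v,v\rangle=\sum_l(\mu_l,A_l^{-1}dA_l)=\sum_ls_l(\mu_l,d\mu_l)=dh.\qedhere$$
\end{proof}

\begin{proposition}\label{kahler}
The map $\psi_\s$ is a diffeomorphism and $(M,\omega,J_\s)$ is K\"ahler. The map $u\mapsto\langle\Psi_\s(\cdot),u\rangle$ is a conjugate-linear isomorphism from $V$ onto the space of $J_\s$-holomorphic sections of $L$.
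\end{proposition}
\begin{proof}
Suppose first that $\psi_\s$ is known to be a diffeomorphism. In Lemma \ref{horiz} we have $d\psi_\s(w)=A_*w'$, so $(J_\s w)'=iw'$. Therefore
\begin{equation}\label{cr}
d\Psi_\s(J_\s w)=i\,d\Psi_\s(w)\qquad\text{for horizontal }w .
\end{equation}
Thus each $\langle\Psi_\s,u\rangle$ is annihilated by the $(0,1)$-part of $\nabla$. These sections have no common zero, and $J_\s$ is integrable. Hence the curvature $-i\omega$ has no $(0,2)$-part. Since $\omega$ is real, $g_\s$ is symmetric. Moreover $\Psi_\s$ identifies $L$ holomorphically with $\psi_\s^*L$. So the last assertion follows from the Borel-Weil theorem.

Let $\psi^l$ be the map obtained from $\psi_\s$ by setting $s_1=\dots=s_{l-1}=0$, with $\psi^{r+1}=\mathrm{id}$. It is $K_l$-equivariant, and $\psi^l(x)=e^{s_l\mu_l(x)}\psi^{l+1}(x)$. We show by descending induction that $\psi^l$ is a diffeomorphism and that $J^l=(\psi^l)^*J$ is compatible with $\omega$.

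We may assume that $s_l>0$. Apply Lemma \ref{step} with $J'=J^{l+1}$ and $s=s_l$. The map $\psi^{l+1}$ is $K_l$-equivariant and $(J',J)$-holomorphic, so its differential takes $\zeta^\#$ to $\zeta_M$ for all $\zeta\in\gl_l$. It follows that
$$d\psi^l=(A_l)_*\circ d\psi^{l+1}\circ D .$$
Hence $\psi^l$ is a local diffeomorphism. As $M$ is compact and simply connected, it is a diffeomorphism, and
\begin{equation}\label{recursion}
J^l=D^{-1}J^{l+1}D .
\end{equation}
By the first paragraph, $\omega(\cdot,J^l\cdot)$ is symmetric. It is non-degenerate, continuous in $s_l\in[0,\infty)$, and positive definite at $s_l=0$. So it is positive definite for all $s_l$.
\end{proof}

\begin{proposition}\label{collapse}
If $\xi\in\kk_l$ commutes with $\mu_l(x)$ and $s_l>0$, then $w=\xi_M(x)$ satisfies $g_\s(w,w)\le|i\xi|^2/s_l$.
\end{proposition}
\begin{proof}
By \eqref{recursion} and Lemma \ref{step} (2), the bound holds for the metric of $J^l$. Since $d\mu_j(w)=0$ for $j<l$, Lemma \ref{step} (1) shows that the remaining steps do not increase the length of $w$.
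\end{proof}

\subsection{Geodesic rays}

A path $\omega+i\partial\bar\partial\varphi_s$ of K\"ahler forms on $(M,J)$ is a Mabuchi geodesic if $\ddot\varphi_s=\frac12|d\dot\varphi_s|^2$, the norm being taken in the metric at time $s$ \cite{Do}.

\begin{proposition}\label{geodesic}
For $\bb\in(0,\infty)^r$, the forms $(\psi_{s\bb}^{-1})^*\omega$ form a Mabuchi geodesic.
\end{proposition}
\begin{proof}
By Proposition \ref{kahler}, these forms equal $\omega+i\partial\bar\partial\varphi_s$, where $\varphi_s\circ\psi_{s\bb}=-\log|\Psi_{s\bb}|^2$. Put $H_l=\frac12|\mu_l|^2$. For $k=e^{it\mu_l(x)}$ we have
$$\Psi_\s(kv)=e^{-h}A_1\cdots A_l\,k\,A_{l+1}\cdots A_rv .$$
The derivative at $t=0$ is $i(\partial_{s_l}\Psi_\s+H_l\Psi_\s)$. The velocity of $kv$ has vertical part $2iH_lv$, and its horizontal part is $J_\s\operatorname{grad}H_l$, with the gradient taken for $g_\s$. By \eqref{cr},
$$\partial_{s_l}\Psi_\s=d\Psi_\s(\operatorname{grad}H_l)+H_l\Psi_\s .$$
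Let $H=\sum b_lH_l$. Then $\partial_s\psi_{s\bb}=d\psi_{s\bb}(\operatorname{grad}H)$, and differentiating the definition of $\varphi_s$ gives $\dot\varphi_s\circ\psi_{s\bb}=-2H$. Differentiating again gives $\ddot\varphi_s\circ\psi_{s\bb}=2|dH|^2$. This is the geodesic equation.
\end{proof}

\section{Holomorphic sections under the deformation}

In this section and the next we fix $m\in\Delta_{\mathbb Z}$, with the chain $W_1\subset\dots\subset W_{r+1}$ from (B). We set
$$q_\s(x)=\frac12\sum_{l=1}^rs_l|\Lambda_l(x)-m_l|^2 .$$

The eigenvalues of $\mu_l(x)$ on $W_l$ are the numbers $(\Lambda_l(x),\beta)$, where $\beta$ runs over the weights of $W_l$. The largest is $(\Lambda_l(x),m_l)$. It is simple when $\Lambda_l(x)=m_l$, even if $m_l$ is singular, because $|\beta|\le|m_l|$ implies $(m_l,\beta)<|m_l|^2$ for $\beta\ne m_l$. Hence there are a neighborhood $N$ of $F_m$ and a constant $\varepsilon>0$ such that, on $N$ and for all $l\le r$, the largest eigenvalue is simple and exceeds the others by at least $\varepsilon$. Let $Q_l(x)$ be the orthogonal projection of $W_l$ onto its eigenline. Define a smooth section of $L|_N$ by
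$$a(v)=\langle v,Q_r(x)\cdots Q_1(x)u_m\rangle .$$

\begin{proposition}\label{gauss}
We have $\sigma^m_\s=e^{\frac12\sum s_l|m_l|^2}e^{-q_\s}a_\s$, where $|a_\s|\le1$ on $M$ and $|a_\s-a|\le\sum_le^{-\varepsilon s_l}$ on $N$.
\end{proposition}
\begin{proof}
Each $A_l$ is Hermitian and preserves $W_l$. On $W_l$ write $A_l=e^{s_l(\Lambda_l,m_l)}R_l$. Then $\|R_l\|\le1$ everywhere, and $\|R_l-Q_l\|\le e^{-\varepsilon s_l}$ on $N$. Since $u_m\in W_1$ and $W_l\subset W_{l+1}$,
$$\sigma^m_\s(v)=e^{-h}\langle v,A_r\cdots A_1u_m\rangle=e^{-h+\sum s_l(\Lambda_l,m_l)}\langle v,R_r\cdots R_1u_m\rangle .$$
As $|\mu_l|=|\Lambda_l|$, the exponent equals $\frac12\sum s_l|m_l|^2-q_\s$. Take $a_\s$ to be the last factor.
\end{proof}

\begin{proposition}\label{amplitude}
The section $a|_{F_m}$ is nowhere zero and covariantly constant.
\end{proposition}
\begin{proof}
Let $x=[v]\in F_m$. Let $e_l$ be a unit vector in the image of $Q_l(x)$, with $e_1=u_m$, and put $e_{r+1}=v$. Then
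$$a(v)=\prod_{l=1}^r\langle e_{l+1},e_l\rangle .$$
Let $M_l\subset\mathbb P(W_l)$ be the $K_l$-orbit of the highest weight line. We identify it with $\mathcal O_{m_l}$ by its moment map. Then $[e_l]\in M_l$ corresponds to $\mu_l(x)$.

To see that the factors are non-zero we use the maximum argument of Guillemin and Sternberg \cite{GS3}. Consider the $K_l$-invariant function $|\langle e',e\rangle|$ on $M_{l+1}\times M_l$, where $e'$ and $e$ are unit vectors. It is not identically zero, since $M_{l+1}$ spans $W_{l+1}\supset W_l$. Let $([e'],[e])$ be a maximum point, and let $\eta\in\pp_l$. The operators $e^{t\eta}$ preserve $M_l$ and $M_{l+1}$, and $\langle e^{t\eta}e',e^{-t\eta}e\rangle=\langle e',e\rangle$. So maximality implies
$$|e^{t\eta}e'|\,|e^{-t\eta}e|\ge1\qquad\text{for all real }t .$$
Differentiating at $t=0$ gives $\langle\eta e',e'\rangle=\langle\eta e,e\rangle$. Thus the maximum point is a pair of the form $(\zeta,p_l\zeta)$. By Lemma \ref{trans}, all such pairs in $M_{l+1}\times M_l$ form one $K_l$-orbit. Therefore $([e_{l+1}],[e_l])$ is also a maximum point, and $a(v)\ne0$.

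Now let $\xi\in\kk_l$ commute with $\mu_l(x)$, and put $k=e^{t\xi}$. Then $Q_j(kx)=Q_j(x)$ for $j\le l$, and $Q_j(kx)=kQ_j(x)k^{-1}$ for $j\ge l$. Also $k$ acts on $e_l$ by the scalar $e^{t(\mu_l(x),\xi)}$. Hence $a(kv)=e^{t(\mu_l(x),\xi)}a(v)$, so $a$ is constant along the horizontal curve \eqref{lift}. By Proposition \ref{fiber}, these directions span $T_xF_m$.
\end{proof}

\section{Limits of Gaussian measures}

From now on all $s_l$ are positive. Put $Z_\s=\int_Me^{-q_\s}d\vol$ and $\gamma_\s=Z_\s^{-1}e^{-q_\s}\vol$. In this section we find the weak limits of the probability measures $\gamma_\s$.

\begin{lemma}\label{scale}
For $\kappa\ge1$ we have $Z_{\kappa\s}\le Z_\s\le\kappa^{d/2}Z_{\kappa\s}$. If $\min_ls_l\to\infty$, the $\gamma_\s$-measure of any neighborhood of $F_m$ tends to one.
\end{lemma}
\begin{proof}
By (A), $Z_\s$ is a constant times the integral of a Gaussian over $\Delta$. Dilate about $m$ by $\sqrt\kappa$. The dilated polytope contains $\Delta$ by convexity, which proves the first claim. It follows that
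$$\gamma_\s\{q_\s>T\}\le e^{-T/2}Z_{\s/2}/Z_\s\le2^{d/2}e^{-T/2}.$$
Outside a neighborhood of $F_m$, the function $q_\s$ is at least a positive constant times $\min_ls_l$. This proves the second claim.
\end{proof}

The group in \eqref{avg} jumps at a singular fiber, so we modify $E_l$ near $F_m$. Let $N_l$ be the $K_l$-invariant open set where $|\Lambda_l-m_l|$ is less than a small constant. We choose the constant so that $K_l(\Lambda_l(x))\subset K_l(m_l)$ on $N_l$. If $x\in N_l$ and $\mu_l(x)=\Ad(k)\Lambda_l(x)$, then $\bar\mu_l(x)=\Ad(k)m_l$ is well defined. The map $\bar\mu_l\colon N_l\to\mathcal O_{m_l}$ is continuous and equivariant, and $|\mu_l-\bar\mu_l|=|\Lambda_l-m_l|$. Set
$$\bar E_lf(x)=\int_{K_l(\bar\mu_l(x))}f(kx)\,dk\qquad(x\in N_l).$$
This operator preserves continuity and agrees with $E_l$ on $F_m$. It is symmetric in $L^2(N_l,\vol)$, for the same reason as $E_l$.

\begin{lemma}\label{quasi}
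Let $\rho^2=(s_1+\dots+s_{l-1})/s_l$ with $\rho\ge0$, and let $\kappa=(1+2\rho)^2$. Then on $N_l$,
$$e^{-\kappa q_\s}\le\bar E_l(e^{-q_\s})\le e^{-q_\s/\kappa}.$$
\end{lemma}
\begin{proof}
Let $k\in K_l(\bar\mu_l(x))$. For $j\ge l$ we have $\Lambda_j(kx)=\Lambda_j(x)$. Orthogonal projections do not increase distances, and neither does passing to the dominant conjugate. So for $j<l$,
$$|\Lambda_j(kx)-\Lambda_j(x)|\le|\mu_l(kx)-\mu_l(x)|\le2|\Lambda_l(x)-m_l| .$$
The triangle inequality now gives $\sqrt{q_\s(kx)}\le(1+2\rho)\sqrt{q_\s(x)}$. The same holds with $x$ and $kx$ interchanged. Exponentiating and averaging over $k$ proves the lemma.
\end{proof}

\begin{proposition}\label{separated}
If $s_1\to\infty$ and $s_{l+1}/s_l\to\infty$ for all $l<r$, then $\gamma_\s\to\theta_m$ weakly.
\end{proposition}
\begin{proof}
Let $\theta$ be a weak limit point. It is a probability measure on $F_m$ by Lemma \ref{scale}. Let $f\in C^0(M)$. The symmetry of $\bar E_l$ and Lemmas \ref{quasi} and \ref{scale} give
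$$\Big|\int_{N_l}(\bar E_lf-f)\,d\gamma_\s\Big|\le\|f\|_{C^0}\frac{Z_{\s/\kappa}-Z_{\kappa\s}}{Z_\s}\le\|f\|_{C^0}(\kappa^{d/2}-\kappa^{-d/2}).$$
Our hypothesis implies that $\kappa\to1$. Hence $\theta(E_lf)=\theta(f)$ for all $l$ and all $f\in C^0(F_m)$. Since $E_l$ preserves $C^0(F_m)$, we conclude that $\theta(f)=\theta(E_1\cdots E_rf)=\theta_m(f)$.
\end{proof}

We use three standard facts from semialgebraic geometry \cite{BCR}. A semialgebraic surjection has a semialgebraic section. A bounded semialgebraic curve, defined for small $t>0$, has a limit as $t\to0$. Such a curve is $C^1$ near $0$ and has finite length there.

\begin{proposition}\label{ray}
For $\bb\in(0,\infty)^r$, the measures $\gamma_{s\bb}$ converge weakly as $s\to\infty$. The limit $\theta^\bb_m$ satisfies $C^{-1}\theta_m\le\theta_m^\bb\le C\theta_m$ for a constant $C=C(\bb)$.
\end{proposition}
\begin{proof}
Let $f\in C^0(M)$. By (A) and \eqref{disint},
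\begin{equation}\label{rescale}
\gamma_{s\bb}(f)=\frac{\int_{\sqrt s(\Delta-m)}e^{-\frac12\sum b_l|y_l|^2}\,\theta_{m+y/\sqrt s}(f)\,dy}{\int_{\sqrt s(\Delta-m)}e^{-\frac12\sum b_l|y_l|^2}\,dy}.
\end{equation}
The domains increase to the tangent cone of $\Delta$ at $m$. We claim that, for $y$ in this cone, $\theta_{m+ty}(f)$ has a limit as $t\to0^+$.

For small $t>0$ the group $G_l=K_l(m_l+ty_l)$ is independent of $t$. Choose a semialgebraic curve $x(t)\in F_{m+ty}$. Choose also semialgebraic maps $k_l\colon M\to K_l$ with $\mu_l(x)=\Ad(k_l(x))\Lambda_l(x)$. For $g\in G_l$ put $T_l^g(x)=k_l(x)gk_l(x)^{-1}x$. By the definition of $\theta_c$,
$$\theta_{m+ty}(f)=\int_{G_1\times\dots\times G_r}f\big(T_r^{g_r}\circ\dots\circ T_1^{g_1}(x(t))\big)\,dg_1\cdots dg_r .$$
For fixed $g_1,\dots,g_r$, the argument of $f$ is a semialgebraic curve in $M$, so it has a limit. The claim follows by dominated convergence. A second use of dominated convergence, in \eqref{rescale}, shows that $\gamma_{s\bb}$ has a limit $\theta=\theta_m^\bb$.

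Along the ray, the number $\kappa$ in Lemma \ref{quasi} is constant. For $f\ge0$, the symmetry of $\bar E_l$ and Lemmas \ref{quasi} and \ref{scale} give
$$\kappa^{-d/2}\int_{N_l}f\,d\gamma_{\kappa s\bb}\le\int_{N_l}\bar E_lf\,d\gamma_{s\bb}\le\kappa^{d/2}\int_{N_l}f\,d\gamma_{s\bb/\kappa}.$$
All three measures tend to $\theta$. Hence $\kappa^{-d/2}\theta(f)\le\theta(E_lf)\le\kappa^{d/2}\theta(f)$. Applying this for each $l$ compares $\theta(f)$ with $\theta(E_1\cdots E_rf)=\theta_m(f)$, as required.
\end{proof}

\begin{remark}\label{sphere}\rm
The two limits can differ. Take $K=U(3)$, $\lambda=(1,0,-1)$ and $m=0$. The fiber consists of the matrices $\left(\begin{smallmatrix}0&z\\ z^*&0\end{smallmatrix}\right)$ with $z\in S^3\subset\mathbb C^2$, and $\theta_m$ is the round measure. Put $z^\perp=(-\bar z_2,\bar z_1)$. The map $d\mu_2$ identifies the normal space at $z$, equivariantly under $U(2)$, with the space of Hermitian matrices $A$ such that $\langle Az^\perp,z^\perp\rangle=0$. On this space the Hessian of $q_\bb$ is $b_2|A|^2+b_1A_{11}^2$. By Laplace's method, the density of $\theta_m^\bb$ with respect to $\theta_m$ is proportional to $\big(b_2+b_1(1-|z_2|^4)\big)^{-1/2}$.
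\end{remark}

\section{Proofs of the main results}

\subsection{Flag manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from \eqref{def} and Propositions \ref{kahler} and \ref{geodesic}. Part (2) follows from (B) and Propositions \ref{fiber}, \ref{kahler} and \ref{amplitude}.

For (3), write $|\cdot|$ for the norm of $g$ and $|\cdot|_\s$ for the norm of $g_\s$. An element of $P_{J_\s}$ has the form $p=y+iJ_\s y$ with $y$ real. We have $|y|_\s^2=\omega(y,J_\s y)\le|p|^2$. Hence
$$|\omega(w,p)|\le|w|_\s|y|_\s\le|w|_\s|p| .$$
Since $P_{J_\s}$ is its own annihilator for $\omega$, the distance from $w$ to $P_{J_\s}$ is at most $|w|_\s$. By Propositions \ref{fiber} and \ref{collapse}, this is $O((\min_ls_l)^{-1/2})$. If $F_c$ is Lagrangian, then $T_xF_c\otimes\mathbb C$ and $P_{J_\s}$ have the same dimension, and convergence follows.

For (4) and (5), Proposition \ref{gauss} gives
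$$\int_M\Big\langle\phi,\frac{\sigma^m_\s}{\|\sigma^m_\s\|_{L^1}}\Big\rangle\,d\vol=\frac{\int_M\langle\phi,a_\s\rangle\,d\gamma_\s}{\int_M|a_\s|\,d\gamma_\s}.$$
The sections $a_\s$ are uniformly bounded and converge to $a$ uniformly near $F_m$. By Proposition \ref{amplitude}, $|a|$ is a positive constant on $F_m$, and $\delta_m=a/|a|$ is covariantly constant there. So if $\gamma_\s$ converges weakly to a measure $\theta$ on $F_m$, the quotient converges to $\int\langle\phi,\delta_m\rangle\,d\theta$. Propositions \ref{separated} and \ref{ray} complete the proof.
\end{proof}

\subsection{Toric degenerations}\label{pf2}

We now prove Theorem \ref{general}. The complex structures are built by the method of \cite{HK,HHK}. The new point is the choice of convex functions in Lemma \ref{convex}.

Let $\pi\colon\mathcal X\to\mathbb C$ be the projection. The maps $\Phi_t$ are given by the flow of $Y=-\operatorname{grad}(\operatorname{Re}\pi)/|\operatorname{grad}(\operatorname{Re}\pi)|^2$, and $\tilde\Phi_t$ is the horizontal lift. Choose a semialgebraic curve $y(t)\in X_t$, $0<t\le1$, at which $|Y|$ attains its maximum on $X_t$. Since $\operatorname{Re}\pi(y(t))=t$, we have $|Y(y(t))|\le|\dot y(t)|$ for small $t$. The curve has finite length, so $\int_0^1\max_{X_t}|Y|\,dt<\infty$. This proves the uniform convergence of $\Phi_t$ and $\tilde\Phi_t$.

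Let $X_0^\circ$ be the open orbit and $U=\Phi^{-1}(X_0^\circ)$. By \cite{HaKa}, $\Phi\colon U\to X_0^\circ$ is a symplectomorphism. By flatness $X$ and $X_0$ have the same volume, so $U$ has full measure. Hence $\mu_*\vol$ is a multiple of Lebesgue measure on the convex hull $\Delta_0$ of $W$.

For each $m\in W$ choose a homogeneous coordinate $z_m$ of weight $m$. At a maximum point of $|z_m|$ on $X_0$, differentiation along the complex torus gives $\mu_0=m$. So $z_m$ does not vanish on the orbit $O_m$. It is covariantly constant there, because it has weight $m$ and $\mu_0=m$ on $O_m$. Let $\zeta_m=\tilde\Phi^*z_m$, a continuous section on $X$, and let $\delta_m=\zeta_m/|\zeta_m|$ on $\mu^{-1}(m)$.

For a smooth convex function $\nu$ on $\mathbb R^d$, put
$$\alpha^\nu_m(x)=\nu(m)-\nu(x)+\nabla\nu(x)\cdot(x-m).$$
This function vanishes at $m$ and is non-decreasing along rays from $m$.

\begin{lemma}\label{convex}
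There is a family $\{\nu_s\}_{s\ge0}$ of smooth convex functions, continuous in the $C^\infty$ topology and with $\nu_0=0$, with the following property. For every $m\in W$, the measures $e^{-\alpha_m^{\nu_s}\circ\mu}\vol$, normalized to mass one, converge weakly as $s\to\infty$ to a measure $\vartheta_m$ on $\mu^{-1}(m)$.
\end{lemma}
\begin{proof}
By compactness there is a sequence $n_k\to\infty$ such that, for every $m\in W$, the normalized measures $e^{-n_k|\mu-m|^2}\vol$ converge. The limit $\vartheta_m$ is supported on $\mu^{-1}(m)$. For $s=k+u$ with $k\ge1$ and $0\le u\le1$, define
$$e^{-\beta_s(\rho)}=(1-u)e^{-n_k\rho^2}+ue^{-n_{k+1}\rho^2},\qquad f_s(\rho)=\rho\int_0^\rho\frac{\beta_s(\tau)}{\tau^2}\,d\tau .$$
The normalization of $e^{-\beta_s(|\mu-m|)}\vol$ is a convex combination of two consecutive terms of the sequence above. So it also tends to $\vartheta_m$.

The function $f_s$ is even and analytic. It satisfies $\rho f_s'-f_s=\beta_s$ and $f_s''=\beta_s'/\rho\ge0$. Thus $f_s(|x-m|)$ is smooth, non-negative and convex in $x$.

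Let $\operatorname{Max}$ be the usual regularized maximum on $\mathbb R^W$: the convolution of $\max$ with a non-negative even bump function of integral one supported in $[-1,1]^W$. It is smooth, convex and non-decreasing in each variable. It equals one of its arguments whenever that argument exceeds all the others by at least $2$. Put $R_s=2f_s(\operatorname{diam}\Delta_0)+6$ and
$$\nu_s(x)=\operatorname{Max}_{m\in W}\Big(R_s\big(|x|^2-|x-m|^2\big)+f_s(|x-m|)\Big).$$
The first summand is affine in $x$, so $\nu_s$ is convex. For $0\le s\le1$ put $\nu_s=s\nu_1$.

Let $s\ge1$, $x\in\Delta_0$ and $|x-m|\le\frac14$. Then $|x-m'|^2-|x-m|^2\ge\frac12$ for all $m'\ne m$ in $W$, so the argument indexed by $m$ exceeds the others by at least $3$. Hence $\alpha_m^{\nu_s}(x)=\beta_s(|x-m|)$. On the rest of $\Delta_0$, both sides are at least $\beta_s(\frac14)$, by monotonicity along rays. Therefore, on $\Delta_0$,
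$$\big|e^{-\alpha_m^{\nu_s}(x)}-e^{-\beta_s(|x-m|)}\big|\le(1-u)e^{-n_k/16}+ue^{-n_{k+1}/16}.$$
The mass of $e^{-\beta_s(|\mu-m|)}\vol$ is at least a constant times $(1-u)n_k^{-d/2}+un_{k+1}^{-d/2}$. So the error is negligible compared with the mass, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We recall two constructions. First, for convex $\nu$, the map $\chi^\nu(p)=e^{\nabla\nu(\mu_0(p))}p$ is a diffeomorphism of $\mathbb P^N$ preserving each orbit of $(\mathbb C^\times)^d$. The pulled-back complex structure is compatible with $\omega$. The sections $e^{-\alpha_m^\nu\circ\mu_0}z_m$ are holomorphic for it, and they correspond to non-zero multiples of the $z_m$ \cite{BFMN}, \cite[Theorem 5.3]{HK}.

Second, for $t>0$ the submanifolds $(\chi^{u\nu})^{-1}(X_t)$, $0\le u\le1$, are symplectic. Moving points symplectically orthogonally to these submanifolds gives a symplectomorphism $\varrho_{t,\nu}\colon X_t\to(\chi^\nu)^{-1}(X_t)$. Its horizontal lift $\tilde\varrho_{t,\nu}$ preserves the metric and the connection \cite[Propositions 6.1 and 6.3]{HK}.

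Let $J_{t,s}$ be the pull-back of the complex structure of $X_t$ by $\chi^{\nu_s}\circ\varrho_{t,\nu_s}\circ\Phi_t$. It is compatible with $\omega$ and continuous in $(t,s)$. The sections
$$\sigma^m_{t,s}=(\tilde\varrho_{t,\nu_s}\circ\tilde\Phi_t)^*\big(e^{-\alpha_m^{\nu_s}\circ\mu_0}z_m\big)$$
are holomorphic for $J_{t,s}$ and bounded by one. For small $t$ they form a basis. Indeed, the $z_m$ are linearly independent on $X_0$, hence on $X_t$. Also $\dim H^0(X_t,L)\le|W|$ for all but finitely many $t$, by semicontinuity.

The map $\pi$ is a submersion along $X_0^\circ$, so the vector field defining $\varrho_{t,\nu}$ extends smoothly to $t=0$ there. It vanishes at $t=0$, because $\chi^{u\nu}$ preserves $X_0^\circ$. By continuous dependence for ordinary differential equations,
$$\sigma^m_{t,s}\longrightarrow\tau^m_s:=e^{-\alpha_m^{\nu_s}\circ\mu}\zeta_m\qquad(t\to0)$$
at each point of $U$, uniformly for $s$ in compact sets. Since $U$ has full measure and the sections are bounded, the convergence holds in $L^1(X)$, with the same uniformity.

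We can therefore choose a continuous function $t\colon[0,\infty)\to(0,1]$, with $t(0)=1$, which tends to zero so fast that
$$\|\sigma^m_{t(s),s}-\tau^m_s\|_{L^1}=o(\|\tau^m_s\|_{L^1})\qquad\text{for all }m\in W .$$
Put $J_s=J_{t(s),s}$ and $\sigma^m_s=\sigma^m_{t(s),s}$. The section $\zeta_m$ is continuous, and $|\zeta_m|$ is a positive constant on $\mu^{-1}(m)$. So Lemma \ref{convex} shows that $\tau^m_s/\|\tau^m_s\|_{L^1}$ converges weakly to $\delta_m\vartheta_m$. The same then holds for $\sigma^m_s/\|\sigma^m_s\|_{L^1}$. Finally, $\Phi$ maps the measures in Lemma \ref{convex} to torus-invariant measures. Hence $\Phi_*\vartheta_m$ is the Haar measure of $O_m$.
\end{proof}

\end{document}
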